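\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\cL}{{\mathcal L}}
\def\endpf{$\blacksquare$\medskip}

\begin{document}

\title[Multi-time Euler-Lagrange equations]
{Multi-time Euler-Lagrange equations:\\ a short derivation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
In 2012, Suris characterized the functions on a multi-time $\bbR^m$ that are critical for the integral of a Lagrangian 1-form along every curve. We give a short proof of this theorem. The first variation is integrated along a coordinate ray ending at a point $t$. Criticality says that the result is independent of the ray and depends on the variation only through its value at $t$. One differentiation then gives all the multi-time Euler-Lagrange equations at once. Neither normal variations nor the fundamental lemma of the calculus of variations are used. The proof needs only $C^1$ data and carries over to Lagrangians of any order.
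\end{abstract}

\section{Introduction}

Integrable equations come in compatible families. Lobb and Nijhoff \cite{LN} proposed to describe such a family by one Lagrangian differential form on the space of all its independent variables. In mechanics this is a 1-form, first studied for the Calogero-Moser system in \cite{YLN}. The general theory is due to Suris \cite{S}. Its main theorem says that a function is critical for the action along every curve exactly when it satisfies three groups of equations, the multi-time Euler-Lagrange equations. The link with commuting Hamiltonian flows then follows by a Legendre transform.

The proofs known to us are of three kinds. The original one fixes a curve and uses a moving orthonormal frame to split the gradient of the variation into tangential and normal parts; see \cite[Appendix A]{KNY} for a variant. Caudrelier and Harland \cite[Section 2.1]{CH} streamlined it to the shortest derivation we know. They first take variations that vanish on the curve and have arbitrary normal derivatives. The fundamental lemma shows that every tangent vector is an eigenvector of certain matrices, which must therefore be scalar. They then return to general variations, integrate by parts, and apply the fundamental lemma again. A second proof, by Suris and Vermeeren \cite{SV}, approximates smooth curves by stepped ones, integrates by parts on L-shaped curves, and separates the contributions of the legs and of the corner. A third one passes through Stokes' theorem and the equation $\delta d\cL=0$, see \cite{SNC}, \cite{CNSV}.

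The proof given here obtains the three groups of equations together, as the coefficients of the single identity $\delta\cL=d\langle p,\delta x\rangle$. It uses the fundamental theorem of calculus, the product rule, and the fact that a linear functional vanishing on the kernel of a linear map factors through that map. No variation has to be adapted to a curve. The common momentum $p$ appears first, and its expressions through the Lagrangians come out at the end.

Several ingredients are borrowed. The L-shaped curves are those of \cite{SV}. The equivalence of criticality with exactness of $\delta\cL$ in the variational bicomplex is due to Vermeeren (\cite[Proposition 6.3]{V}, as quoted in \cite[Section 2.3]{CS}). Viewing the momentum as the endpoint derivative of the action goes back to Hamilton, and gaining regularity by integrating first goes back to du Bois-Reymond \cite{dBR}. The step we have not seen elsewhere is to write down a primitive of $\delta\cL$ and to read off directly from criticality that it has the form $\langle p,\delta x\rangle$.

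Section \ref{sect: results} contains the statements and section \ref{sect: proofs} the proofs. The main theorem is Theorem \ref{th: EL}. Its Hamiltonian consequences, Theorems \ref{th: Ham} and \ref{th: closed}, are included for completeness; their proofs are condensed forms of the computations in \cite{S}. Section \ref{sect: higher} treats Lagrangians of higher order. We do not revisit the inverse Legendre transform or the discrete theory of \cite{S}.

\section{Basic statements in the first order case}
\label{sect: results}

Let $X=\bbR^N$, let $e_1,\ldots,e_m$ be the standard basis of $\bbR^m$, and let
\[
\cL=\sum_{\alpha=1}^m L_\alpha(x,v_1,\ldots,v_m)\,dt_\alpha,\qquad L_\alpha:X\times X^m\to\bbR .
\]
A function $x:\bbR^m\to X$ and a smooth curve $\Gamma:[0,1]\to\bbR^m$ determine the action $S_\Gamma=\int_\Gamma\cL(x,x_{t_1},\ldots,x_{t_m})$. For Theorem \ref{th: EL} it is enough that $x$ and the $L_\alpha$ are of class $C^1$.

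A {\em variation} is a smooth function $\eta:\bbR^m\to X$. Replacing $x$ by $x+\varepsilon\eta$ and differentiating at $\varepsilon=0$ gives $\delta S_\Gamma[\eta]=\int_\Gamma\sum_\alpha\delta L_\alpha[\eta]\,dt_\alpha$, where
\begin{equation}\label{eq: delta L}
\delta L_\alpha[\eta]=\left\langle\frac{\partial L_\alpha}{\partial x},\eta\right\rangle
+\sum_{\beta=1}^m\left\langle\frac{\partial L_\alpha}{\partial v_\beta},\eta_{t_\beta}\right\rangle .
\end{equation}
The derivatives of $L_\alpha$ are evaluated at $(x,x_{t_1},\ldots,x_{t_m})$, so they are functions on $\bbR^m$. As usual, $x$ is {\em critical} for $S_\Gamma$ if $\delta S_\Gamma[\eta]=0$ whenever $\eta$ vanishes at both ends of $\Gamma$.

\begin{theorem}[{\cite[Theorem 1]{S}}]\label{th: EL}
The function $x$ is critical for $S_\Gamma$ for every smooth curve $\Gamma$ if and only if there is a $C^1$ function $p:\bbR^m\to X$ such that
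\begin{align}
&\frac{\partial L_\alpha}{\partial v_\beta}=0\qquad(\alpha\neq\beta), \label{eq: offdiag}\\
&\frac{\partial L_1}{\partial v_1}=\ldots=\frac{\partial L_m}{\partial v_m}=p, \label{eq: diag}\\
&\frac{\partial L_\alpha}{\partial x}=\frac{\partial p}{\partial t_\alpha}\qquad(\alpha=1,\ldots,m). \label{eq: EL}
\end{align}
\end{theorem}

{\bf Example.} Let $L_1=\frac12|v_1|^2-U(x)$ and $L_2=\langle v_1,v_2\rangle-W(x,v_1)$. The Toda 1-form of \cite{S} is of this type. Equation (\ref{eq: diag}) gives $p=x_{t_1}$, equation (\ref{eq: offdiag}) gives $x_{t_2}=\partial W/\partial v_1$, and equations (\ref{eq: EL}) give $p_{t_1}=-\partial U/\partial x$ and $p_{t_2}=-\partial W/\partial x$. These are Hamilton's equations for $\frac12|p|^2+U(x)$ and $W(x,p)$.
\medskip

The next two theorems generalize this example. In them all data are smooth.

\begin{definition}
The form $\cL$ is {\em Legendre transformable} if there are smooth maps $V_\alpha:X\times X\to X$ such that (\ref{eq: offdiag}), (\ref{eq: diag}), read as equations for $x,v_1,\ldots,v_m,p\in X$, are equivalent to $v_\alpha=V_\alpha(x,p)$, $\alpha=1,\ldots,m$. Its {\em Hamilton functions} are then
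\[
H_\alpha(x,p)=\langle p,V_\alpha\rangle-L_\alpha(x,V_1,\ldots,V_m).
\]
\end{definition}

We use the Poisson bracket $\{f,g\}=\langle f_x,g_p\rangle-\langle f_p,g_x\rangle$.

\begin{theorem}[{\cite[Theorem 2]{S}}]\label{th: Ham}
For a Legendre transformable $\cL$, system (\ref{eq: offdiag})--(\ref{eq: EL}) is equivalent to
\begin{equation}\label{eq: Ham}
x_{t_\alpha}=\frac{\partial H_\alpha}{\partial p},\qquad
p_{t_\alpha}=-\frac{\partial H_\alpha}{\partial x}\qquad(\alpha=1,\ldots,m).
\end{equation}
It has a local solution for every initial value $(x(0),p(0))$ if and only if the flows of the $H_\alpha$ commute, that is, if and only if all brackets $\{H_\alpha,H_\beta\}$ are constant.
\end{theorem}

Solvability for every initial value is tacitly assumed in \cite{S}. It does not follow from Legendre transformability: for $N=1$, $L_1=\frac12v_1^2$ and $L_2=\frac12v_2^2-x$, one has $\{H_1,H_2\}=-p$.

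\begin{theorem}[{\cite[Theorem 3]{S}}]\label{th: closed}
For a Legendre transformable $\cL$, along every solution of (\ref{eq: offdiag})--(\ref{eq: EL}),
\[
\frac{\partial L_\beta}{\partial t_\alpha}-\frac{\partial L_\alpha}{\partial t_\beta}=\{H_\alpha,H_\beta\}.
\]
Hence, for commuting flows, $\cL$ is closed on all solutions exactly when the $H_\alpha$ are in involution.
\end{theorem}

\section{Proofs of main theorems in the first order case}
\label{sect: proofs}

{\em Proof of Theorem \ref{th: EL}.} Consider the identities
\begin{equation}\label{eq: key}
\delta L_\alpha[\eta]=\frac{\partial}{\partial t_\alpha}\langle p,\eta\rangle\qquad(\alpha=1,\ldots,m).
\end{equation}
The right-hand side equals $\langle p_{t_\alpha},\eta\rangle+\langle p,\eta_{t_\alpha}\rangle$. By (\ref{eq: delta L}), equations (\ref{eq: offdiag})--(\ref{eq: EL}) say precisely that $\eta,\eta_{t_1},\ldots,\eta_{t_m}$ have the same coefficients on both sides. So if these equations hold, then $\delta S_\Gamma[\eta]=\int_\Gamma d\langle p,\eta\rangle$, which is zero when $\eta$ vanishes at the ends of $\Gamma$.

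Conversely, let $x$ be critical for every curve. For $\eta$ with compact support, set
\begin{equation}\label{eq: F}
F_\alpha[\eta](t)=\int_{-\infty}^0\delta L_\alpha[\eta](t+se_\alpha)\,ds .
\end{equation}
This is $\delta S_{\Gamma_\alpha}[\eta]$, where $\Gamma_\alpha$ is a sufficiently long segment of direction $e_\alpha$ that starts outside the support of $\eta$ and ends at $t$. Criticality gives two facts.
\begin{itemize}
\item[(a)] $F_\alpha[\eta](t)=0$ if $\eta(t)=0$, since $\eta$ then vanishes at both ends of $\Gamma_\alpha$.
\item[(b)] $F_\alpha[\eta](t)=F_\beta[\eta](t)$, since $\eta$ vanishes at both ends of the curve that comes to $t$ along $\Gamma_\alpha$ and leaves along $\Gamma_\beta$. (This curve is smooth if parametrized so as to pause at $t$.)
\end{itemize}
By (b) we may drop the index of $F$. Then (\ref{eq: F}) gives $\partial F[\eta]/\partial t_\alpha=\delta L_\alpha[\eta]$ for every $\alpha$; in particular, $F[\eta]$ is $C^1$. By (a), the linear functional $\eta\mapsto F[\eta](t)$ depends only on $\eta(t)$, so
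\[
F[\eta](t)=\langle p(t),\eta(t)\rangle
\]
with a vector $p(t)\in X$ independent of $\eta$. Taking $\eta$ constant near a given point shows that $p$ is $C^1$. Thus (\ref{eq: key}) holds for all $\eta$ with compact support. The values of $\eta,\eta_{t_1},\ldots,\eta_{t_m}$ at a point are arbitrary, so the coefficients agree. \endpf

{\bf Remark.} Some authors admit only regular embedded curves, or only variations that vanish to higher order at the ends. Facts (a) and (b), and hence the theorem, remain true even if one admits only regular embedded curves and variations vanishing {\em near} their ends. For (b), round the corner by an arc of length $O(\varepsilon)$; this changes the integral by $O(\varepsilon)$. For (a), replace $\eta(\tau)$ by $\chi((\tau-t)/\varepsilon)\eta(\tau)$, where $\chi$ is smooth, equal to $0$ near the origin and to $1$ outside the unit ball. Since $\eta(t)=0$, the first derivatives stay bounded as $\varepsilon\to0$, so the integral again changes by $O(\varepsilon)$. In both cases the new integral is zero, and we let $\varepsilon\to0$.
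\medskip

{\em Proof of Theorem \ref{th: Ham}.} By (\ref{eq: offdiag}) and (\ref{eq: diag}), the terms containing $dV_\beta$ cancel in the differential of $H_\alpha$, which leaves
\[
dH_\alpha=\langle V_\alpha,dp\rangle-\left\langle\frac{\partial L_\alpha}{\partial x},dx\right\rangle .
\]
So the equations $x_{t_\alpha}=V_\alpha(x,p)$ and (\ref{eq: EL}) are the two halves of (\ref{eq: Ham}). Let $\Phi_\alpha$ be the flow of $H_\alpha$. At the point $re_\alpha+se_\beta$, a solution with initial value $z$ equals both $\Phi_\alpha^r\Phi_\beta^s z$ and $\Phi_\beta^s\Phi_\alpha^r z$. Hence solvability for all $z$ implies that the flows commute. If they commute, then $\Phi_1^{t_1}\cdots\Phi_m^{t_m}z$ is a solution. Finally, the commutator of the vector fields of $H_\alpha$ and $H_\beta$ is, up to sign, the Hamiltonian vector field of $\{H_\alpha,H_\beta\}$. It vanishes exactly when this bracket is constant. \endpf

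{\em Proof of Theorem \ref{th: closed}.} Put $\eta=x_{t_\beta}$ in (\ref{eq: key}). By the chain rule, the left-hand side becomes $\partial L_\alpha/\partial t_\beta$, so
\[
\frac{\partial L_\alpha}{\partial t_\beta}=\langle p_{t_\alpha},x_{t_\beta}\rangle+\langle p,x_{t_\alpha t_\beta}\rangle .
\]
Therefore $\partial L_\beta/\partial t_\alpha-\partial L_\alpha/\partial t_\beta=\langle p_{t_\beta},x_{t_\alpha}\rangle-\langle p_{t_\alpha},x_{t_\beta}\rangle$, which equals $\{H_\alpha,H_\beta\}$ by (\ref{eq: Ham}). \endpf

\section{The higher order case}
\label{sect: higher}

Now let all data be smooth, and let the $L_\alpha$ depend on the partial derivatives $x_I$ with multi-indices $I$ of order $|I|\le k$. In the definition of criticality, all $\eta_I$ with $|I|<k$ are required to vanish at the ends of the curve.

\begin{theorem}[{cf.\ \cite[Section 2.3]{SV}}]\label{th: higher}
The function $x$ is critical for every smooth curve if and only if there are smooth functions $p^I:\bbR^m\to X$, $|I|<k$, such that for all $\alpha$ and all $I$,
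\begin{equation}\label{eq: higher}
\frac{\partial L_\alpha}{\partial x_I}=\frac{\partial p^I}{\partial t_\alpha}+p^{I-e_\alpha}.
\end{equation}
Here $p^J=0$ if $|J|\ge k$ or if $J$ has a negative entry.
\end{theorem}

{\em Proof.} Equations (\ref{eq: higher}) say that every $\eta_I$ has the same coefficient on both sides of
\begin{equation}\label{eq: key higher}
\delta L_\alpha[\eta]=\frac{\partial}{\partial t_\alpha}\sum_{|I|<k}\langle p^I,\eta_I\rangle ,
\end{equation}
so they imply criticality. Conversely, define $F_\alpha$ by (\ref{eq: F}). Fact (b) is unchanged, and fact (a) holds when $\eta_I(t)=0$ for all $|I|<k$. Hence $F[\eta]=\sum_{|I|<k}\langle p^I,\eta_I\rangle$. The $p^I$ are smooth, by induction on $|I|$: take $\eta$ locally equal to the monomial $t^I$ times a constant vector. Differentiating $F[\eta]$ gives (\ref{eq: key higher}). \endpf

Solving (\ref{eq: higher}) recursively, from the highest order down, puts it in the equivalent form
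\[
\sum_{j\ge0}\left(-\frac{\partial}{\partial t_\alpha}\right)^{j}\frac{\partial L_\alpha}{\partial x_{I+je_\alpha}}=p^{I-e_\alpha}.
\]
Thus the left-hand side vanishes if $I_\alpha=0$, and for $I=J+e_\alpha$ it depends on $J$ but not on $\alpha$. These are the equations of \cite{SV}.

\section{Conclusions}

The multi-time Euler-Lagrange equations express two properties of the first variation. Criticality on coordinate segments makes its integral a pointwise function of the variation, and criticality at corners makes this function the same for all coordinate directions. For Lagrangian forms of degree two and higher, primitives of $\delta\cL$ differ by closed forms instead of constants, and we do not claim that the argument extends to that case.

\end{document}
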